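\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\title{Small isomorphisms of group and measure algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A20, 43A22; Secondary 43A10.}
\keywords{Group algebras, measure algebras, isomorphisms of small norm.}

\begin{document}
\begin{abstract}
We prove that two locally compact groups are topologically isomorphic whenever there is an algebra isomorphism of norm less than $\sqrt2$ between their group algebras or between their measure algebras. The constant is optimal. This settles a problem left open by N.~Kalton and G.~Wood in 1976.
\end{abstract}
\maketitle

\section{Introduction}
We begin with the notation. The identity of any group is denoted by $e$, and a character is a homomorphism into the circle group $\mathbb{T}$. For a locally compact group $H$, not necessarily Abelian, $M(H)$ is the convolution algebra of complex regular Borel measures with the total variation norm, and $L^{1}(H)$ is the ideal of measures absolutely continuous with respect to the left Haar measure. Every $\mu\in M(H)$ is the sum of its discrete part $\mu_{d}$ and its continuous part. Continuous measures form an ideal, so $\mu\mapsto\mu_{d}$ is a contractive homomorphism onto $\ell^{1}(H)$. We will use Wendel's description of $M(H)$ (see \cite{we}): a bounded operator $S$ on $L^{1}(H)$ satisfying $S(f\ast g)=(Sf)\ast g$ is the left convolution with a unique measure, whose norm is $\|S\|$.

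By another theorem from \cite{we}, a contractive algebra isomorphism of $L^{1}(G)$ onto $L^{1}(H)$ exists only if $G$ and $H$ are isomorphic. The counterparts for measure algebras are due to B.~Johnson \cite{j1} and R.~Rigelhof \cite{ri}. This paper is about the following question, studied by N.~Kalton and G.~Wood in \cite{kw}.
\begin{prob}\label{problem}
What is the largest constant $C$ such that the existence of an algebra isomorphism $T$ of $L^{1}(G)$ onto $L^{1}(H)$ with $\|T\|<C$ forces the locally compact groups $G$ and $H$ to be topologically isomorphic?
\end{prob}
An example from \cite{kw} shows that $C\leq\sqrt2$, and we recall it because it explains the shape of our argument. For $u\in H$ with $u^{2}=e$ put
\begin{equation}\label{ppm}
p_{+}=\tfrac12(\delta_{e}+\delta_{u}),\qquad p_{-}=\tfrac12(\delta_{e}-\delta_{u}).
\end{equation}
Let $x$ generate $G=\mathbb{Z}_{4}$ and let $h,u$ generate $H=\mathbb{Z}_{2}\times\mathbb{Z}_{2}$. Then $\delta_{x}\mapsto\delta_{h}\ast(p_{+}+ip_{-})$ extends to an isomorphism of the group algebras, and its norm is $\sqrt2$.

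Kalton and Wood proved that $\sqrt2$ is the right constant for Abelian groups and for connected groups. For arbitrary groups they obtained a constant close to $1.246$, which Wood \cite{w1} raised to $\frac{1+\sqrt3}{2}\simeq1.366$. The conjecture that $C=\sqrt2$ is stated explicitly in \cite{w2}, where it is verified for $\ast$-isomorphisms and a restricted class of groups. As far as we know, it has remained open since then. Later work on isomorphisms of small norm concerns Fourier algebras \cite{kr} and weighted algebras \cite{kz}.

Our main result (Theorem \ref{main}) is that $C=\sqrt2$, with no assumption on the groups and no further assumption on $T$. In Theorem \ref{measures} we obtain the same sharp constant for measure algebras.

The method comes from the work of P.~Ohrysko and M.~Wasilewski \cite{ow} on the inversion problem. They use a theorem of Glicksberg and Wik \cite{gw} to transfer a spectral lower bound from a measure to its discrete part, after which the additivity of the norm makes the rest of the measure a small perturbation. For quantitative results they bound from below the sum of the squares of the atoms, deduce that the two largest atoms are heavy, and then look at the order of the difference of the corresponding points (see \cite[Section 2.2]{ow}). We apply this scheme to all the images $\mu_{x}$ of the Dirac measures $\delta_x$ at once. As the group is not Abelian, the Fuglede--Kadison determinant takes the place of the Glicksberg--Wik theorem and Parseval's identity.

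The idea of sending $x$ to the position of the largest atom of $\mu_{x}$ is already in \cite{kw}, and the special role of elements of order two is visible in \cite{kw} and \cite{w2}. Once the norm reaches $\frac{1+\sqrt3}{2}$, this map need not be a homomorphism. We prove in Proposition \ref{modulo} that below $\sqrt2$ it is always a homomorphism modulo a single element of order at most two. The remaining sign is corrected with the help of the invariant mean on weakly almost periodic functions, so no amenability is needed. The outcome is Theorem \ref{structure}: every group of measures with identity $\delta_e$, bounded by a constant less than $\sqrt2$, is within distance $\frac{9}{10}$ of one of the models found in \cite{kw} for Abelian groups. Section \ref{isos} derives the results on isomorphisms from this fact.

\section{Groups of measures}
Throughout this section $H$ is a locally compact group and $\Gamma$ is a subgroup of the group of invertible elements of $M(H)$ such that
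\begin{equation*}
K:=\sup_{\mu\in\Gamma}\|\mu\|<\sqrt2.
\end{equation*}
We abbreviate $\mu(\{h\})$ to $\mu(h)$. Powers of measures are convolution powers.

\subsection{The two largest atoms}
The first lemma says that the discrete part of an element of $\Gamma$ is large.
\begin{lem}\label{squares}
For every $\mu\in\Gamma$ we have $\sum_{h\in H}|\mu(h)|^{2}\geq1$.
\end{lem}
\begin{proof}
We regard $\ell^{1}(H)$ as a subalgebra of the von Neumann algebra of the discrete group $H$, with its canonical trace $\tau$. The determinant $\Delta(a)=\exp\tau(\log|a|)$ is multiplicative on invertible elements (see \cite{fk} and \cite[I.6.11]{di}). By Jensen's inequality, $\Delta(a)\leq\tau(a^{\ast}a)^{1/2}=\|a\|_{2}$. Hence for all $n\geq1$
\begin{equation*}
\Delta(\mu_{d})^{-n}=\Delta\big((\mu^{-n})_{d}\big)\leq\|\mu^{-n}\|\leq K,
\end{equation*}
which gives $\|\mu_{d}\|_{2}\geq\Delta(\mu_{d})\geq1$.
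\end{proof}
Next comes a numerical lemma in the spirit of \cite[Lemma 2.5]{ow}.
\begin{lem}\label{sequences}
Let $x_{1}\geq x_{2}\geq\ldots\geq0$ satisfy $\sum x_{n}\leq\sqrt2$ and $\sum x_{n}^{2}\geq1$. Then $x_{1}\geq\frac{1}{\sqrt2}$. Moreover, if $(y_{1},y_{2})$ is one of the pairs $(0.915,\,0.375)$, $(0.875,\,0.475)$, then
\begin{equation*}
x_{2}<y_{2}\ \Longrightarrow\ x_{1}>y_{1},\qquad\qquad x_{2}\geq y_{2}\ \Longrightarrow\ x_{1}+x_{2}>y_{1}+y_{2}.
\end{equation*}
\end{lem}
\begin{proof}
The first claim follows from $1\leq x_{1}\sum x_{n}$. If one of the implications fails, then $x_{1}\leq y_{1}$ and $x_{1}+x_{2}\leq y_{1}+y_{2}$. Put $y_{3}=\sqrt2-y_{1}-y_{2}$ and $y_{n}=0$ for $n>3$. The partial sums of $(x_{n})$ do not exceed those of $(y_{n})$, so summation by parts gives $\sum x_{n}^{2}\leq\sum x_{n}y_{n}$. By the Cauchy--Schwarz inequality, $\sum y_{n}^{2}\geq\sum x_{n}^{2}\geq1$. This is impossible, since
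\begin{equation*}
0.915^{2}+0.375^{2}+0.125^{2}<0.994,\qquad0.875^{2}+0.475^{2}+0.065^{2}<0.996.\qedhere
\end{equation*}
\end{proof}
For $\mu\in\Gamma$ let $\alpha(\mu)\geq\beta(\mu)$ be the two largest among the numbers $|\mu(h)|$, $h\in H$. By the two lemmas, $\alpha(\mu)\geq\frac{1}{\sqrt2}>\frac12\|\mu\|$. Thus there is exactly one point $t(\mu)\in H$ at which $\mu$ has an atom of modulus at least $\frac{1}{\sqrt2}$.

We call $\mu$ \emph{split} if $\beta(\mu)\geq0.375$ and \emph{strongly split} if $\beta(\mu)\geq0.475$. For a split measure $\mu$ we write $\mu^{\flat}$ for its restriction to the two largest atoms. Lemma \ref{sequences} now reads as follows:
\begin{align}
\mu\text{ not split}&\ \Longrightarrow\ \alpha(\mu)>0.915,\label{ns}\\
\mu\text{ not strongly split}&\ \Longrightarrow\ \alpha(\mu)>0.875,\label{nss}\\
\mu\text{ split}&\ \Longrightarrow\ \|\mu^{\flat}\|>1.29,\quad\|\mu-\mu^{\flat}\|<0.125,\label{s}\\
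\mu\text{ strongly split}&\ \Longrightarrow\ \|\mu^{\flat}\|>1.35,\quad\|\mu-\mu^{\flat}\|<0.065.\label{ss}
\end{align}
We need two estimates for the product of $\mu,\sigma\in\Gamma$. From $(\mu\ast\sigma)(k)=\sum_{h}\mu(h)\sigma(h^{-1}k)$ we get
\begin{equation}\label{atom}
\big|(\mu\ast\sigma)\big(t(\mu)t(\sigma)\big)\big|\geq\alpha(\mu)\alpha(\sigma)-\big(\sqrt2-\alpha(\mu)\big)\beta(\sigma),
\end{equation}
and the same holds with $\mu$ and $\sigma$ interchanged on the right-hand side. If both measures are split, then the equality $\|\mu\|=\|\mu^{\flat}\|+\|\mu-\mu^{\flat}\|$ and its analogue for $\sigma$ give
\begin{equation}\label{error}
\|\mu\ast\sigma-\mu^{\flat}\ast\sigma^{\flat}\|\leq\|\mu\|\|\sigma\|-\|\mu^{\flat}\|\|\sigma^{\flat}\|\leq2-\|\mu^{\flat}\|\|\sigma^{\flat}\|.
\end{equation}
\begin{lem}\label{easy}
If no element of $\Gamma$ is strongly split, then $t\colon\Gamma\to H$ is a homomorphism.
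\end{lem}
\begin{proof}
By \eqref{nss} and \eqref{atom}, the atom of $\mu\ast\sigma$ at $t(\mu)t(\sigma)$ has modulus at least $0.875^{2}-0.54\cdot0.475>0.5$. This exceeds $\beta(\mu\ast\sigma)$, so it is the largest atom.
\end{proof}
In the opposite case one element of order two governs all split measures.
\begin{lem}\label{involution}
Suppose that $\mu\in\Gamma$ is strongly split. Then there is an element $u\in H$ of order two such that, for every split $\sigma\in\Gamma$, the point $t(\sigma)$ commutes with $u$ and $\sigma^{\flat}$ is supported on $\{t(\sigma),t(\sigma)u\}$. Moreover, $t(\mu^{2})=t(\mu)^{2}u$.
\end{lem}
\begin{proof}
Write $\mu^{\flat}=a\delta_{h}+b\delta_{hu}$, where $h=t(\mu)$ and $u\neq e$. Since $|a|\geq|b|\geq0.475$ and $1.35<|a|+|b|<\sqrt2$, we have
\begin{equation}\label{ab}
0.415<0.475\cdot0.875\leq|ab|\leq0.5.
\end{equation}
Let $\sigma\in\Gamma$ be split, say $\sigma^{\flat}=a'\delta_{k}+b'\delta_{vk}$ with $k=t(\sigma)$ and $v\neq e$. Then
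\begin{equation}\label{four}
\mu^{\flat}\ast\sigma^{\flat}=\delta_{h}\ast\big(aa'\delta_{e}+ab'\delta_{v}+ba'\delta_{u}+bb'\delta_{uv}\big)\ast\delta_{k}.
\end{equation}
The norm of this measure cannot be equal to $\|\mu^{\flat}\|\|\sigma^{\flat}\|$, for otherwise \eqref{s}, \eqref{ss} and \eqref{error} would give
\begin{equation*}
\|\mu\ast\sigma\|\geq2\|\mu^{\flat}\|\|\sigma^{\flat}\|-2>2\cdot1.35\cdot1.29-2>\sqrt2.
\end{equation*}
In particular the points $e,v,u,uv$ are not distinct, that is, $v=u$ or $v=u^{-1}$.

Assume that $u^{2}\neq e$ and take $\sigma=\mu$, so that $v=huh^{-1}$. If $v=u$, then the bracket in \eqref{four} is $a^{2}\delta_{e}+2ab\delta_{u}+b^{2}\delta_{u^{2}}$. Its norm is $\|\mu^{\flat}\|^{2}$, which has just been excluded. If $v=u^{-1}$, then the bracket is $(a^{2}+b^{2})\delta_{e}+ab\delta_{u}+ab\delta_{u^{-1}}$, and the error in \eqref{error} is less than $2-1.35^{2}<0.18$. By \eqref{ab}, the moduli of the atoms of $\mu^{2}$ at $huh$ and $hu^{-1}h$ lie between $0.23$ and $0.68$, and their sum exceeds $0.65$. Neither of these atoms is the largest one, because $0.68<\frac{1}{\sqrt2}$. Hence $\alpha(\mu^{2})<\sqrt2-0.65<0.875$, and $\mu^{2}$ is strongly split by \eqref{nss}. But it has three atoms of modulus greater than $0.23$, contrary to \eqref{ss}.

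We conclude that $u^{2}=e$ and that $v=u$ for every split $\sigma$. In particular $hu=uh$. Now write $\sigma^{\flat}=a'\delta_{k}+b'\delta_{kw}$, where $w=k^{-1}uk$, and $\mu^{\flat}=a\delta_{h}+b\delta_{uh}$. The first part of the argument, applied to $\sigma\ast\mu$, shows that $e,u,w,wu$ are not distinct. Therefore $w=u$, which means that $k$ commutes with $u$.

Finally, $\rho=\mu-\mu^{\flat}$ has no mass on $\{h,hu\}$, so $\mu^{\flat}\ast\rho$ and $\rho\ast\mu^{\flat}$ have no mass at $h^{2}u$. Thus $|\mu^{2}(h^{2}u)|\geq2|ab|-\|\rho\|^{2}>0.82>\frac{1}{\sqrt2}$, and $t(\mu^{2})=h^{2}u$.
\end{proof}
\begin{prop}\label{modulo}
Suppose that $\Gamma$ contains a strongly split measure. Let $u$ be given by Lemma \ref{involution} and put $U=\{e,u\}$. Then $u$ commutes with every element of $t(\Gamma)$, and
\begin{equation}\label{mult}
t(\mu\ast\sigma)U=t(\mu)t(\sigma)U\quad\text{for all }\mu,\sigma\in\Gamma.
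\end{equation}
\end{prop}
\begin{proof}
If $\mu$ and $\sigma$ are both split, then $\mu^{\flat}\ast\sigma^{\flat}$ is supported on $t(\mu)t(\sigma)U$. By \eqref{error} the mass of $\mu\ast\sigma$ outside this set is less than $2-1.29^{2}<\frac{1}{\sqrt2}$, and \eqref{mult} follows.

If one of them is not split, then by \eqref{ns} and the appropriate form of \eqref{atom} the atom of $\mu\ast\sigma$ at $t(\mu)t(\sigma)$ has modulus at least
\begin{equation*}
\frac{0.915-0.375}{\sqrt2}>0.375.
\end{equation*}
So either it is the largest atom, or $\mu\ast\sigma$ is split and, by \eqref{s}, it is the second largest. In view of Lemma \ref{involution}, \eqref{mult} holds in both cases.

Now let $\mu$ be strongly split, let $h=t(\mu)$, and let $\sigma\in\Gamma$ be arbitrary. We apply \eqref{mult} to both sides of $\mu^{2}\ast\sigma=\mu\ast(\mu\ast\sigma)$. Since $t(\mu^{2})=h^{2}u$, we obtain $h^{2}u\,t(\sigma)U=h^{2}t(\sigma)U$. Hence $t(\sigma)^{-1}u\,t(\sigma)$ belongs to $U$, so it equals $u$.
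\end{proof}

\subsection{The structure theorem}
For a discrete group $L$ let $WAP(L)$ be the space of weakly almost periodic functions. It is a translation invariant unital $C^{\ast}$-subalgebra of $\ell^{\infty}(L)$, it contains the coefficients of all uniformly bounded representations on Hilbert spaces, and it carries a two-sided invariant mean $\mathbf{M}$ (see \cite{b}). The averaging in the next lemma is the usual argument for the vanishing of bounded cohomology (compare \cite{j2}). What matters for us is the pointwise form of the estimate.
\begin{lem}\label{character}
Let $\lambda\in WAP(L)$ satisfy $\inf|\lambda|>0$. Suppose that $0<\kappa<1$ and that $\eta\colon L\to[0,\infty)$ is a function such that
\begin{equation*}
\eta(l)\leq\kappa|\lambda(l)|\quad\text{and}\quad|\lambda(lm)-\lambda(l)\lambda(m)|\leq\eta(l)\eta(m)\quad\text{for all }l,m\in L.
\end{equation*}
Then there is a character $\psi$ of $L$ with $|\psi(l)-\lambda(l)|\leq\kappa\eta(l)$ for every $l\in L$.
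\end{lem}
\begin{proof}
The number $q(l,m)=\frac{\lambda(lm)}{\lambda(l)\lambda(m)}$ lies in the closed disc $D_{l}$ with centre $1$ and radius $\kappa\eta(l)/|\lambda(l)|\leq\kappa^{2}<1$. Let $f(l,m)$ be its principal logarithm. We have $q(l,m)q(lm,n)=q(m,n)q(l,mn)$ and $|\operatorname{Im}f|<\frac{\pi}{2}$, so
\begin{equation*}
f(l,m)+f(lm,n)=f(m,n)+f(l,mn).
\end{equation*}
By the continuous functional calculus, $f(l,\cdot)\in WAP(L)$. Put $b(l)=\mathbf{M}(f(l,\cdot))$. Taking the mean in $n$ we get $f(l,m)+b(lm)=b(m)+b(l)$, which says that $\psi=\lambda\exp b$ is multiplicative.

The function $F(z)=\log(1+z)$ satisfies $\operatorname{Re}\big(1+zF''(z)/F'(z)\big)=\operatorname{Re}\frac{1}{1+z}>0$ for $|z|<1$, so the compact set $\log D_{l}$ is convex. It contains all values of $f(l,\cdot)$, and hence also $b(l)$. Thus $\exp b(l)\in D_{l}$, which is the required estimate. Finally, $\psi$ is a bounded homomorphism into $\mathbb{C}\setminus\{0\}$, so its values lie in $\mathbb{T}$.
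\end{proof}
We can now describe all groups of measures of small norm. In the statement $p_{\pm}$ are given by \eqref{ppm}. If $u=e$, then $p_{+}=\delta_{e}$, $p_{-}=0$, and we take $\gamma=1$.
\begin{thm}\label{structure}
Let $G$ be a group and let $x\mapsto\mu_{x}$ be a homomorphism of $G$ into the group of invertible elements of $M(H)$ with $\sup_{x}\|\mu_{x}\|<\sqrt2$. Then there are a homomorphism $\theta\colon G\to H$, an element $u\in H$ with $u^{2}=e$ commuting with $\theta(G)$, and characters $\chi,\gamma$ of $G$, with $\gamma$ of finite odd order, such that the measures
\begin{equation*}
\nu_{x}=\chi(x)\,\delta_{\theta(x)}\ast\big(p_{+}+\gamma(x)p_{-}\big)
\end{equation*}
satisfy
\begin{equation*}
\|\nu_{x}\|\leq\|\mu_{x}\|\quad\text{and}\quad\|\mu_{x}-\nu_{x}\|\leq0.9\quad\text{for every }x\in G.
\end{equation*}
If $G$ is a topological group and $x\mapsto\mu_{x}\ast g$ is norm continuous for every $g\in L^{1}(H)$, then $\theta$, $\chi$ and $\gamma$ are continuous.
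\end{thm}
\begin{proof}
Let $\Gamma=\{\mu_{x}:x\in G\}$. If $\Gamma$ has no strongly split element, put $u=e$. Otherwise take $u$ from Lemma \ref{involution}. Let $U=\{e,u\}$. By Lemma \ref{easy} and Proposition \ref{modulo},
\begin{equation*}
L=\{(x,h)\in G\times H:h\in t(\mu_{x})U\}
\end{equation*}
is a subgroup of $G\times H$ in which $(e,u)$ is central. Let $\pi_{x}$ be the restriction of $\mu_{x}$ to $t(\mu_{x})U$. For $l=(x,h)\in L$ put $\eta(l)=\|\mu_{x}-\pi_{x}\|$, so that
\begin{equation}\label{additive}
\|\mu_{x}\|=\|\pi_{x}\|+\eta(l).
\end{equation}
If $u\neq e$, put $\lambda_{\pm}(l)=\mu_{x}(h)\pm\mu_{x}(hu)$. If $u=e$, put $\lambda_{+}(l)=\mu_{x}(h)$ and disregard all symbols with the subscript $-$ below. In both cases
\begin{equation*}
\pi_{x}=\delta_{h}\ast\big(\lambda_{+}(l)p_{+}+\lambda_{-}(l)p_{-}\big).
\end{equation*}

\emph{Step 1: the assumptions of Lemma \ref{character}.} The formula $\xi\mapsto(\mu_{x})_{d}\ast\xi\ast\delta_{h^{-1}}$ defines a uniformly bounded representation of $L$ on $\ell^{2}(H)$. The functions $\lambda_{\pm}$ are its coefficients, so they belong to $WAP(L)$. Let $l=(x,h)$ and $m=(y,k)$ be in $L$. The measure $\pi_{x}\ast\pi_{y}$ is supported on $hkU$, whereas $\pi_{x}\ast(\mu_{y}-\pi_{y})$ and $(\mu_{x}-\pi_{x})\ast\pi_{y}$ have no mass there. Consequently
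\begin{equation}\label{quasi}
|\lambda_{\pm}(lm)-\lambda_{\pm}(l)\lambda_{\pm}(m)|\leq\|(\mu_{x}-\pi_{x})\ast(\mu_{y}-\pi_{y})\|\leq\eta(l)\eta(m).
\end{equation}

If $u=e$, then $|\lambda_{+}|>0.875$ and $\eta<0.54$ by \eqref{nss}, so we can take $\kappa=0.62$.

Let $u\neq e$. By \eqref{ns}, \eqref{s} and Lemma \ref{involution} we have $\eta(l)<\frac12$ for all $l=(x,h)$, and $\eta(l)<\frac18$ if $\mu_{x}$ is split. If $\mu_{x}$ is split, then \eqref{quasi} with $m=l^{-1}$ gives $\sqrt2\,|\lambda_{\pm}(l)|\geq1-\frac{1}{16}$, so $|\lambda_{\pm}(l)|>0.66$. If $\mu_{x}$ is not split, then the smaller atom of $\pi_{x}$ has modulus at most $\sqrt2-\alpha(\mu_{x})-\eta(l)$, so
\begin{equation*}
|\lambda_{\pm}(l)|\geq\eta(l)+2\alpha(\mu_{x})-\sqrt2>\eta(l)+0.415.
\end{equation*}
As $\frac{0.5}{0.915}<0.55$, we can take $\kappa=0.55$.

\emph{Step 2: the estimates.} Let $\psi_{\pm}$ be the characters of $L$ provided by Lemma \ref{character}. Since $\eta(e,u)=0$, we have $\psi_{\pm}(e,u)=\lambda_{\pm}(e,u)=\pm1$. Hence the measure
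\begin{equation*}
\nu_{x}:=\delta_{h}\ast\big(\psi_{+}(l)p_{+}+\psi_{-}(l)p_{-}\big),\qquad l=(x,h)\in L,
\end{equation*}
depends only on $x$. For $u\neq e$ and complex numbers $z_{\pm}$ we have
\begin{equation}\label{norm}
\|z_{+}p_{+}+z_{-}p_{-}\|=\tfrac12|z_{+}+z_{-}|+\tfrac12|z_{+}-z_{-}|\leq\big(|z_{+}|^{2}+|z_{-}|^{2}\big)^{1/2}.
\end{equation}
Therefore $\|\nu_{x}-\pi_{x}\|\leq c\,\eta(l)$, where $c=0.62$ if $u=e$, and $c=0.55\sqrt2<0.78$ if $u\neq e$. Since $c<1$, equality \eqref{additive} gives $\|\nu_{x}\|\leq\|\mu_{x}\|$. Moreover,
\begin{equation*}
\|\mu_{x}-\nu_{x}\|\leq(1+c)\eta(l)\leq\max\{1.62\cdot0.54,\ 1.78\cdot0.5\}<0.9.
\end{equation*}

\emph{Step 3: the homomorphism.} If $u=e$, put $\theta(x)=t(\mu_{x})$ and $\chi(x)=\psi_{+}(x,\theta(x))$. Suppose that $u\neq e$ and let $\psi=\psi_{-}/\psi_{+}$. By \eqref{norm} and Step 2,
\begin{equation*}
\tfrac12|1+\psi(l)|+\tfrac12|1-\psi(l)|=\|\nu_{x}\|\leq K<\sqrt2\quad\text{for every }l=(x,h)\in L.
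\end{equation*}
So $i$ is not in the closure of the group $\psi(L)\subset\mathbb{T}$. This group is therefore finite, and its order is not divisible by four. It contains $\psi(e,u)=-1$, so its order is $2n$ with $n$ odd. For each $x\in G$ exactly one of the two points $h\in t(\mu_{x})U$ satisfies $\psi(x,h)^{n}=1$, and we call it $\theta(x)$. The graph of $\theta$ is the kernel of $\psi^{n}$, so $\theta$ is a homomorphism. With $\chi(x)=\psi_{+}(x,\theta(x))$ and $\gamma(x)=\psi(x,\theta(x))$ we have $\gamma^{n}=1$, and $\nu_{x}$ has the required form.

\emph{Step 4: continuity.} Let $V$ be a compact neighbourhood of $e$ in $H$, disjoint from $uV$ if $u\neq e$. Let $f$ be a probability density supported on $V$. The functions $g_{\pm}=p_{\pm}\ast f$ have norm one and are supported on $UV$. For $(x,h)\in L$ we have $\nu_{x}\ast g_{\pm}=\psi_{\pm}(x,h)\delta_{h}\ast g_{\pm}$, so
\begin{equation}\label{cont}
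\|\psi_{\pm}(x,h)\,\delta_{h}\ast g_{\pm}-g_{\pm}\|\leq0.9+\|\mu_{x}\ast g_{\pm}-g_{\pm}\|.
\end{equation}
For $x$ close to $e$ the right-hand side is less than $1$. Then $hUV$ meets $UV$, that is, $h\in UVV^{-1}U$. As $V$ can be arbitrarily small, we may choose $h(x)\in\theta(x)U$ so that $h(x)\to e$ when $x\to e$.

Now keep $V$ fixed and give $L$ the topology inherited from $G\times H$. By \eqref{cont} we have $|\psi_{\pm}-1|<1$ on a neighbourhood of the identity of $L$, and a character with this property is continuous. If $u=e$, then $\theta(x)=h(x)$. If $u\neq e$, then $\psi$ is continuous with finite range, so for $x$ close to $e$ we have $\psi(x,h(x))=1$ and again $\theta(x)=h(x)$. Thus $\theta$ is continuous, and so are $\chi$ and $\gamma$.
\end{proof}

\section{Isomorphisms}\label{isos}
\subsection{Group algebras}
We turn to the solution of Problem \ref{problem}. No bound for $\|T^{-1}\|$ is assumed.
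\begin{thm}\label{main}
Let $G$ and $H$ be locally compact groups. If there is an algebra isomorphism $T$ of $L^{1}(G)$ onto $L^{1}(H)$ with $\|T\|<\sqrt2$, then $G$ and $H$ are isomorphic as topological groups.
\end{thm}
\begin{proof}
By Wendel's description of measure algebras, the formula $\Phi(\mu)\ast Tf=T(\mu\ast f)$ defines an algebra isomorphism $\Phi$ of $M(G)$ onto $M(H)$. If $(e_{i})$ is an approximate identity of norm one in $L^{1}(G)$, then $T(\mu\ast e_{i})\ast g\to\Phi(\mu)\ast g$ for every $g\in L^{1}(H)$, so $\|\Phi\|\leq\|T\|$. Put $\mu_{x}=\Phi(\delta_{x})$. For $g=Tf$ the map $x\mapsto\mu_{x}\ast g=T(\delta_{x}\ast f)$ is continuous, and
\begin{equation*}
\Phi(\mu)\ast g=\int_{G}\mu_{x}\ast g\,d\mu(x)\quad\text{for }\mu\in M(G).
\end{equation*}
Theorem \ref{structure} provides $u$ and continuous $\theta,\chi,\gamma$. Composing $T$ with the isometric automorphism $f\mapsto\overline{\chi}f$ of $L^{1}(G)$, we may assume that $\chi=1$. Let $\theta_{\ast}\mu$ denote the image of $\mu$ under $\theta$, and define a homomorphism $\Psi\colon M(G)\to M(H)$ by
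\begin{equation*}
\Psi(\mu)=\theta_{\ast}\mu\ast p_{+}+\theta_{\ast}(\gamma\mu)\ast p_{-}.
\end{equation*}
Then $\Psi(\mu)\ast g=\int_{G}\nu_{x}\ast g\,d\mu(x)$ for $g\in L^{1}(H)$, and hence
\begin{equation}\label{close}
\|\Phi(\mu)-\Psi(\mu)\|\leq0.9\|\mu\|\quad\text{for every }\mu\in M(G).
\end{equation}
We will show that $\theta$ is a topological isomorphism.

\emph{Step 1: $\theta$ is injective.} Consider the normal subgroup $N=\theta^{-1}(\{e,u\})$ of $G$. For $x\in N$ we have $\nu_{x}=p_{+}+\omega(x)p_{-}$, where $\omega(x)=\gamma(x)$ if $\theta(x)=e$ and $\omega(x)=-\gamma(x)$ otherwise. Here $\omega$ is a character of $N$ with finite range.

Suppose that $\omega(x)=1$. Then $\|\mu_{x}^{k}-\delta_{e}\|\leq0.9$ for all $k$. By the Neumann series, the averages $\sigma_{n}=\frac1n\sum_{k=0}^{n-1}\mu_{x}^{k}$ are invertible with $\|\sigma_{n}^{-1}\|\leq10$. Therefore
\begin{equation*}
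\|\mu_{x}-\delta_{e}\|=\tfrac1n\|(\mu_{x}^{n}-\delta_{e})\ast\sigma_{n}^{-1}\|\leq\tfrac9n\quad\text{for every }n.
\end{equation*}
So $\mu_{x}=\delta_{e}$ and $x=e$. Thus $\omega$ is injective and $N$ is a finite cyclic group, which is trivial if $u=e$.

For a character $\zeta$ of $N$, the measure $q_{\zeta}=\frac{1}{|N|}\sum_{x\in N}\overline{\zeta(x)}\delta_{x}$ is an idempotent of norm one. The non-zero idempotent $\Phi(q_{\zeta})$ has norm at least one, so $\Psi(q_{\zeta})\neq0$ by \eqref{close}. By the orthogonality of characters, $\zeta=1$ or $\zeta=\omega$. Hence $|N|\leq2$. If $N=\{e,v\}$ with $v\neq e$, then $\omega(v)=-1$, while $\gamma(v)=1$ because $\gamma$ has odd order. So $\theta(v)\neq e$, and $\theta$ is injective in all cases.

Regular measures are carried by $\sigma$-compact sets, and $\theta$ maps disjoint compact sets to disjoint compact sets. It follows that $\|\theta_{\ast}\mu\|=\|\mu\|$ for every $\mu\in M(G)$.

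\emph{Step 2: $u$ belongs to $\theta(G)$.} Otherwise $\theta(G)$ and $\theta(G)u$ are disjoint, so $\|\Psi(\mu)\ast p_{+}\|=\|\theta_{\ast}\mu\ast p_{+}\|=\|\mu\|$ for all $\mu$. The non-zero measure $\mu=\Phi^{-1}(p_{-})$ satisfies $\Phi(\mu)\ast p_{+}=0$, and \eqref{close} gives $\|\mu\|\leq0.9\|\mu\|$, a contradiction.

Let $v=\theta^{-1}(u)$ and $q=\frac12(\delta_{e}+\delta_{v})$. Since $N=\{e,v\}$ is normal, $q$ is a central idempotent of $M(G)$, and so $\Phi(q)$ is a central idempotent of $M(H)$. Also $\Psi(q)=p_{+}$. The difference $d=\Phi(q)-p_{+}$ of two commuting idempotents satisfies $d^{3}=d$, and $\|d\|\leq0.9$ by \eqref{close}. Hence $\Phi(q)=p_{+}$.

\emph{Step 3: $\theta$ is surjective and open.} We claim that a measure $\sigma\in M(H)$ must be zero if $\sigma=\sigma\ast p_{+}$ and $|\sigma|(\theta(F))=0$ for all compact sets $F\subset G$. Indeed, $\mu=\Phi^{-1}(\sigma)$ satisfies $\mu=\mu\ast q$, so
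\begin{equation*}
\Psi(\mu)=\Psi(\mu)\ast p_{+}=\theta_{\ast}\mu\ast p_{+}=\theta_{\ast}(\mu\ast q)=\theta_{\ast}\mu.
\end{equation*}
The measures $\sigma$ and $\theta_{\ast}\mu$ are mutually singular. By \eqref{close},
\begin{equation*}
\|\sigma\|+\|\mu\|=\|\sigma-\theta_{\ast}\mu\|\leq0.9\|\mu\|,
\end{equation*}
which proves the claim.

If $h\notin\theta(G)$, then also $hu\notin\theta(G)$, and $\sigma=\delta_{h}\ast p_{+}$ contradicts the claim. So $\theta$ is surjective. Applying the claim to $\sigma=g\ast p_{+}$, where $g\in L^{1}(H)$ is a probability density, we find a compact set $F\subset G$ such that $\theta(F)$ has positive Haar measure. If $V$ is a compact neighbourhood of $e$ in $G$, then finitely many left translates of $V$ cover $F$, so $\theta(V)$ has positive measure as well. By the Steinhaus--Weil theorem, $\theta(VV^{-1})=\theta(V)\theta(V)^{-1}$ is a neighbourhood of $e$ in $H$. Thus $\theta$ is open.
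\end{proof}

\subsection{Measure algebras}
An isomorphism of measure algebras is not assumed to be continuous in any weak topology, so we first have to recognize $L^{1}(G)$ inside the Banach algebra $M(G)$. The next lemma is a variant of Cost\'e's theorem on representable convolution operators (see \cite{du}). It relies on the Radon--Nikod\'ym property of the spaces $\ell^{1}(I)$: if $m$ is a finite measure, then every bounded operator $L^{1}(m)\to\ell^{1}(I)$ has the form $g\mapsto\int g\varphi\,dm$ for a bounded strongly measurable function $\varphi$ (see \cite[Chapter III]{du}).
\begin{lem}\label{recognize}
A measure $\mu\in M(G)$ belongs to $L^{1}(G)$ if and only if the operator $R_{\mu}\colon\sigma\mapsto\sigma\ast\mu$ on $M(G)$ is a norm limit of operators which factor boundedly through spaces of the form $\ell^{1}(I)$.
\end{lem}
\begin{proof}
Let $\mu\in L^{1}(G)$ and $\varepsilon>0$. Choose an open neighbourhood $V$ of $e$ such that $\|\delta_{x}\ast\mu-\mu\|\leq\varepsilon$ for $x\in V$. Take an open $\sigma$-compact subgroup of $G$ and divide each of its left cosets into countably many Borel sets, each contained in a left translate of $V$. This gives a partition of $G$ into sets $E_{i}\subset x_{i}V$, $i\in I$. Every $\sigma\in M(G)$ is carried by countably many of them, so
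\begin{equation*}
\Big\|\sigma\ast\mu-\sum_{i\in I}\sigma(E_{i})\,\delta_{x_{i}}\ast\mu\Big\|\leq\varepsilon\|\sigma\|.
\end{equation*}
The sum defines an operator which factors through $\ell^{1}(I)$.

Conversely, suppose that $\|R_{\mu}-BA\|\leq\varepsilon$, where $A\colon M(G)\to\ell^{1}(I)$ is bounded and $B\colon\ell^{1}(I)\to M(G)$ has norm at most one. Fix a compact set $F\subset G$ of positive Haar measure and represent $A$ on $L^{1}(F)$ by a function $\varphi$ as above. Since $\varphi$ is strongly measurable, there is a set $E\subset F$ of positive measure such that $\varphi(E)$ has diameter at most $\varepsilon$. For probability densities $g,g'$ carried by $E$ we get $\|Ag-Ag'\|\leq\varepsilon$, so $\|g\ast\mu-g'\ast\mu\|\leq3\varepsilon$. Let $x$ be a point in the support of the restriction of the Haar measure to $E$. Letting $g'$ tend to $\delta_{x}$ in the weak$^{\ast}$ topology, we obtain $\|g\ast\mu-\delta_{x}\ast\mu\|\leq3\varepsilon$. Hence $\mu$ is within $3\varepsilon$ of $\delta_{x^{-1}}\ast g\ast\mu\in L^{1}(G)$. As $\varepsilon$ is arbitrary, $\mu\in L^{1}(G)$.
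\end{proof}
\begin{thm}\label{measures}
Let $G$ and $H$ be locally compact groups. If there is an algebra isomorphism $\Phi$ of $M(G)$ onto $M(H)$ with $\|\Phi\|<\sqrt2$, then $G$ and $H$ are isomorphic as topological groups.
\end{thm}
\begin{proof}
The inverse of $\Phi$ is bounded and $R_{\Phi(\mu)}=\Phi R_{\mu}\Phi^{-1}$. By Lemma \ref{recognize}, $\Phi$ maps $L^{1}(G)$ onto $L^{1}(H)$, and Theorem \ref{main} applies to the restriction.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item If $\|T\|\|T^{-1}\|<2$, then one of the two factors is less than $\sqrt2$, so the groups are isomorphic. This constant is also optimal, because the inverse of the isomorphism described in the introduction has norm $\sqrt2$ too.
\item If $H$ is Abelian, then $\mu_{x}=\nu_{x}$ in Theorem \ref{structure}, in agreement with \cite{kw}. Indeed, the measures $\mu_{x}\ast\nu_{x}^{-1}\ast p_{\pm}$ form a group within distance $0.9$ of its identity $p_{\pm}$, and the averaging from Step 1 of the proof of Theorem \ref{main} shows that this group is trivial. For non-Abelian groups equality can fail even for norms arbitrarily close to one. If $kx\neq xk$ and $w=\delta_{e}+\varepsilon\delta_{k}$ with small $\varepsilon>0$, then $w\ast\delta_{x}\ast w^{-1}$ has at least three atoms.
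\item For Fourier algebras, Y.~Kuznetsova and J.~Roydor \cite{kr} proved that an algebra isomorphism $A(G)\to A(H)$ of completely bounded norm less than $\sqrt{3/2}$ forces $G$ and $H$ to be isomorphic, and they asked for the optimal constant. We do not know whether it is again $\sqrt2$.
\end{enumerate}

\end{document}
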